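# Spectral algorithms for Max-Cut beyond 0.614

Claude

*Autonomous unpublished manuscript*

**Abstract.** Soto proved that Trevisan's spectral algorithm has approximation ratio at least 0.614247 for Max-Cut and Maximum Colored Cut. We show that its true ratio lies between 0.618 and 0.629, so a large improvement requires a different algorithm. We replace threshold rounding by a straight step along the eigenvector. With the same budget of $n$ eigenvector computations, this gives ratio 0.7. A constant number of repetitions with updated edge parameters gives ratio $2\sqrt2-2-\delta\approx0.828$. Both new algorithms are deterministic, and neither solves a semidefinite program.

## 1. Previous work and new results

In Maximum Colored Cut (MaxCC), each edge of a weighted graph is red or blue. We seek a bipartition maximizing the weight of the cut red edges plus the uncut blue edges. Max-Cut is the all-red case. Values are measured as fractions of the total weight, and $n$ is the number of vertices.

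Goemans and Williamson [GW] obtained ratio 0.878 by semidefinite programming (SDP). Their SDP can itself be solved approximately by eigenvector or matrix-exponential computations [KL, AK]. We do not improve 0.878. Like Trevisan and Soto, we study algorithms that neither solve the SDP nor round a vector solution. The best results I know in this line are the following.

- Trevisan [T] introduced recursive spectral partitioning and proved ratio 0.531. Soto [S] improved this to **0.614247** and extended it to MaxCC. The random-walk algorithms of Kale and Seshadhri [KS] approach the guarantee of Trevisan's algorithm as their running time grows.
- Shao, Yang and Zhang [SYZ] give 0.769 as a limit on the guarantee obtainable in that recursive framework.
- When the optimum is $\frac12+\eta$, a second spectral algorithm in [T] finds value $\frac12+e^{-O(1/\eta)}$. Bhaskara et al. [BCMV] showed that an exponential loss is unavoidable when the eigenvalue relaxation is rounded to a $\{0,\pm1\}$ vector.

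As in [S], we assume that eigenvectors are computed exactly. "Trevisan's algorithm" means Algorithm 1 of [S].

**Theorem 1.** Trevisan's algorithm has ratio at least **0.618** for MaxCC. There are Max-Cut instances, on simple weighted graphs, on which its ratio is below **0.629**.

**Theorem 2.** A deterministic algorithm that computes at most $n$ top eigenvectors of nested induced subgraphs has ratio at least **0.7** for MaxCC. If the optimum is $1-\varepsilon$, it finds value at least $1-2\sqrt\varepsilon$. If the optimum is $\frac12+\eta$, it finds value at least $\frac12+\eta^2/2$.

**Theorem 3.** For every $\delta>0$, a deterministic algorithm has ratio at least $\mathbf{2\sqrt2-2-\delta}$ for MaxCC. It makes $O(\delta^{-3})$ passes. Each pass computes at most $n$ top eigenvectors, of matrices supported on the edges and the diagonal.

**Ideas used.** Lemma 5 is Charikar's argument from [T]. Walks in the cube that freeze coordinates come from discrepancy theory [BF, LM]. Abbasi-Zadeh et al. [A+] use such walks, analyzed in part with polynomial potentials, to round SDP solutions. Following eigenvectors of a Hessian is an idea used by Subag [Su] for spin glasses. The outer loop of Theorem 3 is the standard projected-gradient argument.

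## 2. Preliminaries

Let $w_e>0$ be the weights. Put $s_e=1$ for blue edges and $s_e=-1$ for red edges. For $e=ij$ and $x\in\mathbb R^V$, define
$$p_e(x)=\tfrac14(x_i+s_ex_j)^2,\qquad q_e(x)=\tfrac14(x_i-s_ex_j)^2,\qquad \operatorname{val}_e(x)=\tfrac12(1+s_ex_ix_j).$$
The goal is to maximize $\operatorname{val}=\sum_e w_e\operatorname{val}_e$ over $\{\pm1\}^V$.

Until Section 7, the input has no loops and has total weight 1. Fix an optimal solution $x^*$, of value $\mathrm{OPT}=1-\varepsilon\ge\frac12$. Put $o_e=\operatorname{val}_e(x^*)\in\{0,1\}$, so that $p_e(x^*)=o_e$ and $q_e(x^*)=1-o_e$.

Define symmetric matrices $A,D$ by
$$x^TAx=2\sum_{e=ij} w_es_ex_ix_j,\qquad x^TDx=\sum_{e=ij} w_e(x_i^2+x_j^2).$$
The eigenvalues of a graph are those of $Ax=\lambda Dx$, with isolated vertices ignored. Let $\lambda(G)$ be the largest. A top eigenvector attains
$$\beta(G):=\min_x\frac{\sum_e w_eq_e(x)}{\sum_e w_e(p_e(x)+q_e(x))}=\frac{1-\lambda(G)}2.$$
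A random sign vector shows that $\beta(G)\le\frac12$.

**Trevisan's algorithm.** The *ratio* of $z\in\{0,\pm1\}^V$ is the weighted average of $\operatorname{val}_e(z)$ over the edges meeting the support of $z$, or 1 if there are none. The *sweep vectors* of $x$ are given by $z_i=\operatorname{sgn}(x_i)\mathbf 1[|x_i|\ge\theta]$, for $0<\theta\le\|x\|_\infty$.

The algorithm computes a top eigenvector and takes its sweep vector $z$ of largest ratio. If this ratio is below $\frac12$, it returns an assignment satisfying at least half the weight. Otherwise it fixes the support of $z$ according to $z$ and recurses on the remaining vertices. It combines $z$ with the recursive solution or its negation, whichever is better.

We use one result of Soto.

**Lemma 4** ([S, Lemma 2.3]). The largest sweep ratio of a top eigenvector is at least $f(\beta(G))$. Here $f$ is the continuous decreasing function
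$$f(\beta)=\begin{cases}\dfrac1{1+2\sqrt{\beta(1-\beta)}},&0\le\beta\le\varepsilon_0=0.22815\ldots,\\[2ex] \dfrac{\sqrt{4\beta^2-8\beta+5}-1}{2(1-\beta)},&\varepsilon_0\le\beta\le\frac12.\end{cases}$$

## 3. Comparing a recursion with the optimum

Let $g$ be positive, continuous and increasing on $[\frac12,1)$. Given $\ell:V\to[\frac12,1]$, define the level of an edge by $\ell(ij)=\max(\ell(i),\ell(j))$. Call $\ell$ a *$g$-levelling* if
$$\sum_{e:\,\ell(e)\le u}w_e\big(g(u)q_e(x)-p_e(x)-q_e(x)\big)\ge0\quad\text{for all }u\in[\tfrac12,1),\ x\in\mathbb R^V.\tag{1}$$
Put $L=\sum_e w_e\ell(e)$. An edge is *flat* if its two ends have the same level.

**Lemma 5.** For every $a\in[\frac12,1)$, we have $L\ge a-\varepsilon\int_{1/2}^a g$.

*Proof.* By (1) with $x=x^*$, the edges of level at most $u$ have weight at most $\varepsilon g(u)$. Now sum the inequality $\ell(e)\ge a-\int_{1/2}^a\mathbf 1[\ell(e)\le u]\,du$ with weights $w_e$. ∎

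The analyses in [T, S] test (1) only on $x^*$. We gain by rescaling the coordinates of $x^*$ according to their levels.

**Lemma 6.** Let $1>\alpha=a_0>\dots>a_J=\frac12$. Put $Z_j=(a_j,a_{j-1}]$, and add the point $\frac12$ to $Z_J$. Suppose that for each level in $Z_j$, at least a fraction $\gamma_j$ of the edge weight at that level is flat.

Let $0=k_0<k_1\le\dots\le k_J$ and $H_1\ge\dots\ge H_J\ge1$. Define $P_0=0$ and
$$P_j=P_{j-1}+(k_j-k_{j-1})(\alpha-a_{j-1})g(a_{j-1})+k_j\int_{a_j}^{a_{j-1}}g,$$
$$B_j=\gamma_jH_j^2+(1-\gamma_j)\Big(\frac{H_j^2+1}2-\frac{g(\alpha)(H_j-1)^2}4\Big).$$
If $H_j^2P_j\le\alpha$ and $k_jB_j\ge1$ for all $j$, then $L\ge\alpha\,\mathrm{OPT}$.

*Proof.* Let $\nu$ be the measure that, for each $j$, has density $k_j$ on $Z_j$ and an atom of mass $(k_j-k_{j-1})(\alpha-a_{j-1})$ at $a_{j-1}$. For $l\in Z_j$,
$$N(l):=\nu([l,\alpha])=k_j(\alpha-l),\qquad P(l):=\int_{[l,\alpha]}g\,d\nu\le\min\{P_j,\ g(\alpha)N(l)\}.$$

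Put $x_i=H_jx_i^*$ if $\ell(i)\in Z_j$, and $x_i=0$ if $\ell(i)>\alpha$. Integrating (1) against $\nu$ gives $\sum_{\ell(e)\le\alpha}w_eR_e\ge0$, where
$$R_e=P(\ell(e))\,q_e(x)-N(\ell(e))\,(p_e(x)+q_e(x)).$$

Consider an edge of level $l\in Z_j$. The values of $|x|$ at its ends are $H=H_j$ and some $h\in[1,H]$. Thus
$$q_e(x)=\tfrac14(H-h)^2+Hh(1-o_e),\qquad p_e(x)+q_e(x)=\tfrac12(H^2+h^2).$$
Since $P(l)Hh\le\alpha$, we obtain
$$\alpha o_e+R_e\le\alpha-N(l)\Big[\frac{H^2+h^2}2-\frac{g(\alpha)(H-h)^2}4\Big].$$

The bracket increases with $h\in[1,H]$ and equals $H^2$ on flat edges. Its weighted average over the edges of level $l$ is therefore at least $B_j$. Hence the average of $\alpha o_e+R_e$ over these edges is at most $\alpha-k_jB_j(\alpha-l)\le l$.

Edges of level above $\alpha$ satisfy $\alpha o_e\le\ell(e)$. Summing over all levels proves the lemma. ∎

## 4. The lower bound in Theorem 1

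Let $G_t$ be the residual graph in round $t$, and let $f_t$ be the ratio of the chosen sweep vector. In a final round that only satisfies half the weight, put $f_t=\frac12$ and regard all remaining vertices as fixed.

Give the vertices fixed in round $t$ the level $\ell_t=\min(f_1,\dots,f_t)$. The edges removed in round $t$ then have level $\ell_t$. The output satisfies at least an $f_t$ fraction of their weight, so its value is at least $L$.

Define $g(u)=1/f^{-1}(u)$. With $u_0=f(\varepsilon_0)\in(0.5436,0.5437)$,
$$g(u)=1+\frac u{1-u-u^2}\quad(\tfrac12\le u\le u_0),\qquad g(u)=\frac{4u}{(1-\sqrt{2u-1})^2}\quad(u_0\le u<1).$$
If there are edges of level at most $u$, they are the edges of $G_t$ for the first $t$ with $f_t\le u$. Lemma 4 gives $\beta(G_t)\ge1/g(u)$. So $\ell$ is a $g$-levelling.

Suppose a fraction $\gamma$ of the weight removed in round $t$ has both ends fixed in that round. These edges are flat, and $\ell_t\le f_t\le\gamma+(1-\gamma)/2$. We may therefore take $\gamma_j=2a_j-1$ in Lemma 6.

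Take $\alpha=0.618$, for which $g(\alpha)\le9.35$, and the following parameters.

| $j$ | $a_j$ | $H_j$ | $k_j$ | $g(a_j)\le$ | $\int_{Z_j}g\le$ | $B_j\ge$ | $P_j\le$ |
|---|---|---|---|---|---|---|---|
| 1 | 0.60 | 1.4 | 0.784 | 7.855 | 0.15485 | 1.2768 | 0.12141 |
| 2 | 0.58 | 1.4 | 0.805 | 6.445 | 0.14300 | 1.2426 | 0.23950 |
| 3 | 0.56 | 1.34 | 0.829 | 5.244 | 0.11689 | 1.2077 | 0.34228 |
| 4 | 0.54 | 1.185 | 0.874 | 4.207 | 0.09451 | 1.1446 | 0.43857 |
| 5 | 0.52 | 1.075 | 0.937 | 3.481 | 0.07688 | 1.0683 | 0.53128 |
| 6 | 0.50 | 1 | 1 | 3 | 0.06481 | 1 | 0.61759 |

The integral bounds are the trapezoids formed from the listed bounds on $g$. They are valid for three reasons.

- On $[\frac12,u_0]$, $g$ is convex, because its power series has nonnegative (Fibonacci) coefficients.
- On $[u_0,1)$, put $r=\sqrt{2u-1}>\frac14$. Then $g'(u)=4(1+r)/(r(1-r)^3)$ is increasing, so $g$ is convex there too.
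- At the junction, $g(u_0)=1/\varepsilon_0<4.384$, while the chord over $[0.54,0.56]$ exceeds $4.39$.

Every row satisfies $k_jB_j\ge1$ and $H_j^2P_j\le0.618$. Lemma 6 gives ratio at least 0.618. ∎

## 5. The eigenvector walk: proof of Theorem 2

We maintain a point $y\in[-1,1]^V$. A vertex is *frozen* if $|y_i|=1$. An edge is *dead* if it has a frozen end, and *live* otherwise. The *live graph* consists of the live edges and their ends.

Since $\operatorname{val}$ is affine in each coordinate, any $y$ can be rounded to a sign vector, one coordinate at a time, without decreasing $\operatorname{val}$.

If $e$ is dead and $v=\operatorname{val}_e(y)\in[0,1]$, then
$$p_e(y)=v^2,\qquad q_e(y)=(1-v)^2.\tag{2}$$

Give each edge a *target* $t_e\in\mathbb R$ and a quadratic form $\phi_e$ in its two coordinates. The pair is *admissible* if $\phi_e(y)\le\operatorname{val}_e(y)-t_e$ at every point of the cube where $e$ is dead. Define the potential
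$$\Phi=\sum_{e\text{ live}}w_e\phi_e(y)+\sum_{e\text{ dead}}w_e(\operatorname{val}_e(y)-t_e).$$

Let $x\ne0$ be supported on the live graph. A *step along $x$* has two parts. First, replace $x$ by $-x$ if the derivative of $\Phi$ in direction $x$ is negative. Then move to $y+\tau x$, with $\tau>0$ as large as the cube allows. Every step freezes a new vertex.

**Lemma 7.** If the live edges have admissible pairs and $\sum_{e\text{ live}}w_e\phi_e(x)\ge0$, then a step along $x$ does not decrease $\Phi$.

*Proof.* Keep the classification into live and dead edges fixed during the move. Each dead edge has at most one moving end, so its term is affine in $\tau$. Thus $\Phi$ is a quadratic in $\tau$ with nonnegative linear and quadratic coefficients. By admissibility, reclassifying the newly dead edges cannot decrease $\Phi$. ∎

For $u\in[\frac12,1)$, define
$$\phi_e^u=\frac{1-u}{2u}\,p_e-\frac u{2(1-u)}\,q_e.$$

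**Lemma 8.** The form $\phi_e^u$ with target $u$ is admissible. For fixed $y$, the value $\phi_e^u(y)$ is nonincreasing in $u$.

*Proof.* By (2), on a dead edge the form equals $\frac{1-u}{2u}v^2-\frac u{2(1-u)}(1-v)^2$. This is concave in $v$, because $u\ge\frac12$. At $v=u$ it has value 0 and derivative 1, so it is at most $v-u$. The second claim follows from $p_e,q_e\ge0$. ∎

**The algorithm.**

1. Find by graph search the components in which all edges can be satisfied. Freeze them at satisfying assignments, with level and target 1. Set $y=0$ elsewhere.
2. For $t=1,2,\dots$, while the live graph $G_t$ has an edge:
   - Compute a top eigenvector $x$ of $G_t$. With $\beta_t=\beta(G_t)$, put
   $$f_t=\frac{\sqrt{1-\beta_t}}{\sqrt{1-\beta_t}+\sqrt{\beta_t}},\qquad \ell_t=\min(f_1,\dots,f_t).$$
   - Give every live edge the form $\phi_e^{\ell_t}$ and the target $\ell_t$. Dead edges keep their targets.
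   - Step along $x$. Give the newly frozen vertices level $\ell_t$.
3. Give the unfrozen vertices level $\frac12$, and round $y$.

**Analysis.** Step 1 ensures $\beta_1>0$, so $\frac12\le\ell_t<1$ for all $t$. Initially $\Phi=0$. Lowering $\ell_t$ does not decrease $\Phi$, by Lemma 8.

The sum $\sum_{e\text{ live}}w_e\phi_e^{\ell_t}(x)$ is a positive multiple of $(1-\ell_t)^2(1-\beta_t)-\ell_t^2\beta_t$. This is nonnegative because $\ell_t\le f_t$. By Lemma 7, $\Phi\ge0$ throughout. At the end every edge is dead and its target equals its level. So the output has value at least $L$.

Now let $g(u)=1+u^2/(1-u)^2$. If there are edges of level at most $u$, they are the edges of $G_t$ for the first $t$ with $f_t\le u$. For this $t$ we have $\beta_t=1/g(f_t)\ge1/g(u)$. Hence $\ell$ is a $g$-levelling. Moreover,
$$I(a):=\int_{1/2}^ag=2a-3+\frac1{1-a}+2\ln(2-2a).$$

*The ratio.* Apply Lemma 6 with
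$$(a_0,a_1,a_2)=(0.7,0.6,0.5),\quad (H_1,H_2)=(1.3,1),\quad (k_1,k_2)=(\tfrac56,1),\quad \gamma_1=\gamma_2=0.$$
Since $g(0.7)=58/9$, we get $B_1=1.2$ and $B_2=1$. Also $g(0.6)=3.25$, $I(0.6)<0.254$ and $I(0.7)-I(0.6)<0.458$. These give $P_1<0.382$, $H_1^2P_1<0.646$ and $P_2<0.691$. So the ratio is at least 0.7.

*Optimum $1-\varepsilon$.* The cases $\varepsilon=0$ and $\varepsilon>\frac14$ are immediate. Otherwise apply Lemma 5 with $a=1-\sqrt\varepsilon$. Since $I(a)\le1/(1-a)$, we get $L\ge1-2\sqrt\varepsilon$.

*Optimum $\frac12+\eta$.* Take $a=(1+\eta)/2$. From $g(\frac12+s)=2+8s/(1-2s)^2$ we get $I(a)\le\eta+\eta^2/(1-\eta)^2$. Lemma 5 gives
$$L\ge\frac12+\eta^2-\frac{\eta^2(1-2\eta)}{2(1-\eta)^2}\ge\frac12+\frac{\eta^2}2.\qquad∎$$

## 6. Repeating the walk: proof of Theorem 3

We now give each edge its own target, based on a guess $c_e\in[0,1]$ for the unknown $o_e$. Each pass either finds a good cut or improves the guess. In this section $\alpha=2\sqrt2-2$.

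Define
$$\kappa(c)=\begin{cases}1,&0\le c\le\frac12,\\ 1/\big(2\sqrt{c(1-c)}\big),&\frac12\le c\le0.9,\\ 5/3,&0.9\le c\le1,\end{cases}\qquad \psi_e^c=\kappa(c)\big((1-c)p_e-c\,q_e\big).$$
Note that $\kappa(c)^2<3$ and $\kappa(c)(1-c)\le1$.

**Lemma 9.** The form $\psi_e^c$ with target $\alpha c$ is admissible.

*Proof.* We use (2) in three cases.

If $c\le\frac12$, the function $(1-c)v^2-c(1-v)^2$ is convex and agrees with $v-c$ at $v=0$ and $v=1$. It is therefore at most $v-c\le v-\alpha c$.

If $\frac12\le c\le0.9$, then $\psi_e^c=\phi_e^u$ for $u=\sqrt c/(\sqrt c+\sqrt{1-c})$. We have
$$c/u=c+\sqrt{c(1-c)}\le(1+\sqrt2)/2=1/\alpha.$$
So $u\ge\alpha c$, and Lemma 8 applies.

Finally, raising $c$ from $0.9$ by $\Delta$ lowers the form by $\frac53\Delta(v^2+(1-v)^2)\ge\frac56\Delta\ge\alpha\Delta$. This preserves admissibility. ∎

**One pass.** Fix $\delta\in(0,1)$ and $c\in[0,1]^E$. Use the forms and targets
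$$\phi_e=\psi_e^{c_e}+\delta(p_e+q_e),\qquad t_e=\alpha c_e-\delta.$$
They are admissible because $p_e+q_e\le1$ on the cube.

Start at $y=0$. While the live edges have total weight more than $\delta$, compute a top eigenvector of the quadratic form $\sum_{e\text{ live}}w_e\phi_e$ on the vertices of the live graph. If its eigenvalue is negative, the pass *fails* and stops. Otherwise step along it. Once the live weight is at most $\delta$, the pass *succeeds*, and we round $y$ and record the cut.

**The outer loop.** Start with $c\equiv\frac12$ and run $\lceil\delta^{-3}\rceil$ passes. After each pass, define $K\subseteq E$ and $d\in\mathbb R^E$ as follows.

- After a success, $K=E$ and $d\equiv1$.
- After a failure, $K$ is the set of live edges and $d_e=-\kappa(c_e)\mathbf 1[e\in K]$.

Replace $c$ by $c+\frac\delta3d$, clipped coordinatewise to $[0,1]$. At the end, output the best recorded cut.

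**Analysis.** Write $\langle a,b\rangle=\sum_e w_ea_eb_e$, with associated norm $\|\cdot\|$. Suppose that no recorded cut has value at least $\alpha\,\mathrm{OPT}-4\delta$. We claim that every pass then satisfies
$$\langle d,o-c\rangle\ge\delta\,w(K).\tag{3}$$

After a failure, the form is negative definite. Evaluating it at $x^*$ gives
$$\sum_{e\in K}w_e\big(\kappa(c_e)(o_e-c_e)+\delta\big)<0,$$
which implies (3).

After a success, Lemma 7 gives $\Phi\ge0$. Every remaining live edge satisfies $\phi_e(y)\le1+\delta\le\operatorname{val}_e(y)-t_e+2$. These edges have weight at most $\delta$, so
$$\operatorname{val}(y)\ge\alpha\langle \mathbf 1,c\rangle-3\delta.$$
Since $\operatorname{val}(y)<\alpha\langle \mathbf 1,o\rangle-4\delta$, inequality (3) follows again.

In both cases $\|d\|^2\le3w(K)$ and $w(K)\ge\delta$. Clipping does not increase the distance to $o$. So each update lowers $\|o-c\|^2$ by at least
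$$\tfrac23\delta^2w(K)-\tfrac13\delta^2w(K)\ge\delta^3/3.$$
The total decrease is at least $\frac13$. But initially $\|o-c\|^2=\frac14$, a contradiction.

The output therefore has value at least $\alpha\,\mathrm{OPT}-4\delta\ge(\alpha-8\delta)\mathrm{OPT}$. Rescaling $\delta$ proves Theorem 3. ∎

## 7. The upper bound in Theorem 1

We attach very light gadgets to a graph. They control the top eigenvector in every round and force the algorithm into poor choices.

For now we allow parallel edges and loops. A loop is an edge with $i=j$ in all the formulas of Section 2. Let $G^-$ be $G$ with every edge colored red, and put $\Lambda(G)=\max(\lambda(G),\lambda(G^-))$.

### 7.1 The gadgets

Consider parameters $(r,b)$, where either $0<r<1$ and $b=0$, or $(r,b)=(\frac13,\frac19)$. Put
$$\bar\lambda=\frac{2r-2b}{1+r^2+2b},\qquad\bar\rho=\frac{1+r^2}{2(1+b)}.$$
For $(r,b)=(\frac13,\frac19)$ these equal $\frac13$ and $\frac12$.

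**Lemma 10.** For every $\zeta>0$ there is a graph $Q$ with the following properties.

- Its top eigenvalue $\mu\in(\bar\lambda-\zeta,\bar\lambda]$ is simple and has a positive eigenvector.
- $\lambda(Q^-)<\mu$.
- Every nonzero 0/1 vector has ratio less than $\bar\rho+\zeta$.

*Proof.* Take vertices $0,\dots,N$. For each $k<N$, add a blue edge $\{k,k+1\}$ of weight $r^{-2k}$ and a red loop at $k$ of weight $br^{-2k}$. At $N$, add a red loop and a blue loop, each of weight $W$. We choose $N$ large, and then $W$ large.

Simplicity and positivity follow from the Perron–Frobenius theorem, applied after a diagonal shift. Alternating the signs of the coordinates turns the matrix $A$ of $Q^-$ into that of $Q$ with its last diagonal entry lowered. Hence $\lambda(Q^-)<\mu$.

Let $x_k=r^k$ for $k<N$ and $x_N=0$. The Rayleigh quotient of $x$ does not depend on $W$, and it tends to $\bar\lambda$ as $N\to\infty$. Conversely, apply $2x_kx_{k+1}\le rx_k^2+x_{k+1}^2/r$ to $x^TAx$ for an arbitrary $x$. The resulting coefficient of $x_k^2$ equals $\bar\lambda D_{kk}$ for $0<k<N$. It is at most $\bar\lambda D_{kk}$ for $k=0$, and also for $k=N$ when $W$ is large. So $\mu\le\bar\lambda$.

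The ratio of $\mathbf 1_S$ is $\frac12+\frac12X/Y$, where $X$ is the signed weight inside $S$ and $Y$ is the weight meeting $S$. If $N\notin S$, put $\Sigma=\sum_{k\in S}r^{-2k}$. Then $X\le(r^2-b)\Sigma$ and $Y\ge(1+b)\Sigma$, so the ratio is at most $\bar\rho$. If $N\in S$, the ratio tends to $\frac12\le\bar\rho$ as $W\to\infty$. ∎

### 7.2 Forcing the choices

**Lemma 11.** Let $F$ be a graph with a loop at every vertex, and let $S_1,\dots,S_T$ partition its vertices. Put $F_t=F[S_t\cup\dots\cup S_T]$. Let $z^t$ be a $\{0,\pm1\}$ vector with support $S_t$. Let $Q_1,\dots,Q_T$ be graphs from Lemma 10, with top eigenvalues $\mu_1>\dots>\mu_T>0$. Assume for every $t$ that:

- $\Lambda(F_t)<\mu_t$;
- the ratio of $z^t$ in $F_t$ exceeds $\frac12$ and the ratio of every nonzero 0/1 vector in $Q_t$.

Then we can add to $F$ scaled copies of the $Q_t$ and further edges, of arbitrarily small total weight, so that round $t$ of Trevisan's algorithm chooses $\pm(z^t+\mathbf 1_{Q_t})$. The residual graph $G_t$ in that round has the simple top eigenvalue $\mu_t>\lambda(G_t^-)$.

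*Proof.* We construct $G_t\supseteq F_t$ backwards, starting from $G_{T+1}=\emptyset$. We maintain the invariant $\Lambda(F_s\cup G_t)<\mu_s$ for all $s<t$.

Given $G_{t+1}$, put $B=F_t\cup G_{t+1}$, $\mu=\mu_t$ and $z=z^t$, extended by zeros. The invariant gives $\Lambda(B)<\mu$. The ratio of $z$ is the same in $B$ as in $F_t$.

Scale down the weights of $Q_t$ until, in the disjoint union $B\sqcup Q_t$, the ratio of $z+\mathbf 1_{Q_t}$ exceeds $\frac12$ and that of every nonzero 0/1 vector on $Q_t$. Let $\xi$ be the positive top eigenvector of $Q_t$, normalized so that $\xi_0=1$.

Take a small $\tau>0$. Join vertex 0 of $Q_t$ to each $v\in V(B)$ by an edge of weight $|a_v|$ and sign $\operatorname{sgn}a_v$, where
$$a_v-\mu\tau z_v|a_v|=\tau\big((\mu D_B-A_B)z\big)_v.$$
This equation has a solution $a_v=O(\tau)$. Also add at vertex 0 a blue loop of weight
$$\frac{\mu\sum_v|a_v|-\tau\sum_va_vz_v}{2(1-\mu)},$$
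which is nonnegative for $\tau\le\mu$. Edges of weight zero are omitted. Call the result $G_t$.

These choices are exactly the equations $Ax=\mu Dx$ at the vertices of $B$ and at vertex 0, for the vector $x$ equal to $\xi$ on $Q_t$ and to $\tau z$ on $B$. The equations at the other vertices of $Q_t$ are unchanged. So $x$ is an eigenvector of $G_t$ with eigenvalue $\mu$.

As $\tau\to0$, the graph $G_t$ tends to $B\sqcup Q_t$. In the limit all degrees are positive and $\mu$ is the simple top eigenvalue. By continuity, for small $\tau$ the eigenvalue $\mu$ is still simple and largest, and $\lambda(G_t^-)<\mu$. The invariant also persists, because $\mu<\mu_s$ for $s<t$.

For $\tau<\min\xi$, the sweep vectors of $x$ are 0/1 vectors on $Q_t$, together with $z+\mathbf 1_{Q_t}$. By continuity the last has strictly the largest ratio, and this ratio exceeds $\frac12$. Deleting its support leaves $G_{t+1}$. ∎

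### 7.3 The main graph

On $[\frac15,\frac12]$, define
$$M(r)=\frac43\cdot\frac r{1+2r-r^2}\cdot\Big(\frac4{1-r}+r-5\Big)\cdot\frac1{1-r^2}.$$
The three nonconstant factors are positive and increasing, and $M(\frac12)=\frac{16}9$. Choose a fine grid $\frac12=r_1>\dots>r_{T-1}=\frac15$. Define $m_t>0$ by $m_t+\dots+m_{T-1}=M(r_t)$.

Fix a small $\eta\in(0,\frac13)$. The graph $F$ has two parts.

- The *core* has vertices $v_+$ and $v_-$. They are joined by a blue edge of weight $\frac16$ and a red edge of weight $\eta$. Each has a blue loop of weight $\frac14$ and a red loop of weight $\frac16$.
- For each $t<T$ there is a vertex $v_t$ with a blue loop of weight $r_t^2m_t$. It is joined to each of $v_\pm$ by a blue *spoke* of weight $(1-r_t^2)m_t/2$.

For $t<T$, take $S_t=\{v_t\}$ and $z^t=\mathbf 1_{v_t}$, which has ratio $(1+r_t^2)/2$. Take $S_T=\{v_+,v_-\}$ and $z^T=(1,-1)$, which has ratio $(\frac12+\eta)/(1+\eta)>\frac12$ in $F_T$.

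**Claim.** We have $\Lambda(F_t)<\lambda$, where $\lambda=2r_t/(1+r_t^2)$ for $t<T$ and $\lambda=\frac13$ for $t=T$.

*Proof.* Swapping $v_+$ and $v_-$ is a symmetry, so we treat antisymmetric and symmetric vectors separately. Antisymmetric vectors are multiples of $z^T$. Their Rayleigh quotient is at most $\eta$ in $F_t$ and is negative in $F_t^-$.

Let $x$ equal 1 on the core and $h_s$ at $v_s$. In $F_t$,
$$x^T(A-\lambda D)x=-2(\lambda-\tfrac13)-2\eta(1+\lambda)+\sum_{s=t}^{T-1}m_s\,C(r_s^2,h_s),\tag{4}$$
where
$$C(\gamma,h)=2\gamma(1-\lambda)h^2+(1-\gamma)\big(2h-\lambda(h^2+1)\big).$$
For $t=T$ the sum is empty and (4) is negative.

For $t<T$, put $r=r_t$. When $\gamma\le r^2$, the coefficient of $h^2$ in $C$ is $2\gamma-\lambda(1+\gamma)<0$. The maximum over $h$ is attained at $h=(1-\gamma)/(\lambda(1+\gamma)-2\gamma)\ge1$. For $h\ge1$,
$$\partial_\gamma C=(h-1)\big(2h-\lambda(h+1)\big)\ge0.$$
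Therefore
$$C(r_s^2,h_s)\le\max_hC(r^2,h)=(1-r^2)\Big(\frac{1+r}{2r}-\lambda\Big)=\frac{2(\lambda-1/3)}{M(r)}.$$
Since $\sum_{s\ge t}m_s=M(r)$, the expression (4) is negative. For nonzero vectors vanishing on the core, the form is negative because the coefficients of the $h_s^2$ are negative.

Finally, consider a symmetric vector in $F_t^-$, and compare it with the vector in $F_t$ obtained by negating every $h_s$. The spokes contribute equally to $x^TAx$, and every other edge contributes no more in $F_t^-$. So the same bound holds. ∎

Increase the loop weights at $v_1,\dots,v_{T-1}$ slightly. The Claim remains true, and each $z^t$ with $t<T$ now has ratio strictly above $(1+r_t^2)/2$. Apply Lemma 10 with parameters $(r_t,0)$ for $t<T$ and $(\frac13,\frac19)$ for $t=T$. For small $\zeta$, the hypotheses of Lemma 11 hold and every $\mu_t$ exceeds $\frac14$. Let $G$ be the resulting graph.

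On $G$, the algorithm separates $v_+$ from $v_-$, so it satisfies exactly half the weight of the spokes. As the perturbations and the mesh of the grid tend to zero, the weight it satisfies tends to
$$\lim\Big(\frac12+\sum_{t<T}m_t\frac{1+r_t^2}2\Big)=\frac12+\frac58\cdot\frac{16}9-\int_{1/5}^{1/2}rM(r)\,dr,$$
by summation by parts.

The function $r^2/(1+2r-r^2)$ has second derivative $(2+6r^2+4r^3)/(1+2r-r^2)^3>0$. Thus $rM(r)$ is a product of positive increasing convex functions, and is convex. The midpoint rule at $r=0.25,\,0.35,\,0.45$ gives
$$\int_{1/5}^{1/2}rM(r)\,dr\ge0.1\,(0.036+0.177+0.543)=0.0756.$$

So we can arrange that the algorithm satisfies weight less than $1.5356$. The all-ones assignment satisfies weight at least $\frac23+\frac{16}9=\frac{22}9$. The approximation ratio is below $1.5356\cdot\frac9{22}<0.629$.

### 7.4 Passing to Max-Cut on a simple graph

Build $\widetilde G$ on $V(G)\times\{\pm1\}\times\{1,\dots,5\}$. For every edge $e=ij$, every sign $\sigma$ and every ordered pair $a\ne b$, join $(i,\sigma,a)$ to $(j,-s_e\sigma,b)$ by a red edge of weight $w_e$. Merge parallel edges by adding their weights. The result is a simple all-red graph, and the construction commutes with taking induced subgraphs of $G$.

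Lift a vector $x$ by $\tilde x(i,\sigma,a)=\sigma x_i$. Every copy of $e$ has value $\operatorname{val}_e(x)$ under $\tilde x$. So lifting preserves ratios and normalized cut values.

The vectors on $\widetilde G_t$ split into three invariant subspaces.

- The lifts carry the spectrum of $G_t$.
- The vectors independent of $\sigma$ and $a$ carry the spectrum of $G_t^-$.
- The vectors summing to zero over $a$ have eigenvalues in $[-\frac14,\frac14]$, because the nontrivial eigenvalue of the normalized adjacency matrix of $K_5$ is $-\frac14$.

Since $\mu_t>\max(\lambda(G_t^-),\frac14)$, the top eigenvector of $\widetilde G_t$ is unique up to scaling and is the lift of that of $G_t$. The run on $\widetilde G$ is therefore the lift of the run on $G$. Its approximation ratio is below 0.629, which completes the proof of Theorem 1. ∎
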